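\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Commuting dilations of free and universal unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47A13, 46L54}
\keywords{Dilation constants, free Haar unitaries, commuting unitaries}

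\begin{abstract}
Let $c(u_f,u_0)$ be the least $c$ such that $d$ free Haar unitaries are a compression of $c$ times a tuple of commuting unitaries. Gerhold, Pandey, Shalit and Solel placed this constant between $2\sqrt{1-1/d}$ and $2\sqrt{1-1/(2d)}$. We prove that
\[
c(u_f,u_0)=2\sqrt{1-\frac1d}\qquad\text{for every } d\geq 3 .
\]
For $d=2$, where the expected value is $\sqrt2$, we obtain the upper bound $\sqrt{32/15}<1.461$.

We also show that the universal commuting dilation constant satisfies $C_d(C_d+1)\leq 2d$. In particular $C_2<1.5616$ and $C_3\leq 2$. For large $d$ we prove the stronger estimate $C_d\leq\sqrt{2d}-\kappa d^{1/6}$ with an absolute constant $\kappa>0$. These bounds improve on those of Passer and of Thompson.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tuple $B\in B(\cK)^d$ \emph{dilates} a tuple $A\in B(\cH)^d$ if $\cH\subseteq\cK$ and $A_i=P_\cH B_i|_\cH$ for every $i$. For unitary tuples $u$ and $v$, we write $u\prec cv$ when some $*$-isomorphic copy of $u$ is dilated by $c$ times a $*$-isomorphic copy of $v$. The least such $c$ is denoted by $c(u,v)$. Let $u_0$ be the tuple of coordinate functions in $C(\bT^d)$, and let $u_f$ be the tuple of free Haar unitaries generating $C_r^*(\bF_d)$. This paper is about the following question.

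\begin{problem}\label{prob}
Determine the constants
\[
c^{(d)}_{f,0}=c(u_f,u_0)\qquad\text{and}\qquad C_d=\sup_U c(U,u_0),
\]
where the supremum runs over all $d$-tuples $U$ of unitaries.
\end{problem}

Equivalently, $C_d$ is the least $c$ such that any $d$ contractions dilate to commuting normal operators of norm at most $c$ \cite[Remark 1.2]{GPSS21}. Passer, Shalit and Solel \cite{PSS18} proved that $C_d\geq\sqrt d$, and Passer \cite{Pas19} proved that $C_d\leq\sqrt{2d}$. Computations with $q$-commuting unitaries give $C_2\geq1.543$ \cite{GS22} and $C_3\geq 1.858$ \cite{GPSS21}. Recently Thompson \cite{Tho26} raised the general lower bound to about $1.09\sqrt d$, and obtained the upper bounds
\begin{equation}\label{eq:Thompson}
C_2\leq 1.5724,\qquad C_3\lesssim 2.025,\qquad C_d\leq\sqrt{2d-\log d+O(1)} .
\end{equation}

For the free tuple, Gerhold, Pandey, Shalit and Solel \cite[Theorems 3.9 and 3.10]{GPSS21} proved that
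\begin{equation}\label{eq:GPSS}
2\sqrt{1-\frac1d}\;\leq\; c^{(d)}_{f,0}\;\leq\; 2\sqrt{1-\frac1{2d}}\qquad(d\geq2).
\end{equation}
Numerical experiments of Gerhold, Scherer and Shalit \cite{GSS25} suggest that the lower bound is the truth when $d=2$. In that case \eqref{eq:Thompson} gives $c^{(2)}_{f,0}\leq1.5724$. As far as we know, the exact value has not been found for any $d\geq2$.

\subsection*{Notation and conventions}

Let $g_1,\ldots,g_d$ be the free generators of $\bF_d$, and put $\Sigma=\{g_1^{\pm1},\ldots,g_d^{\pm1}\}$. Given any $d$-tuple $A$ of operators or scalars, we set $A_{g_i}=A_i$ and $A_{g_i^{-1}}=A_i^*$. Thus $A_{s^{-1}}=A_s^*$ for all $s\in\Sigma$. Sums over $s$ or $t$ run over $\Sigma$ unless stated otherwise, and $\av_s$ stands for $\frac1{2d}\sum_s$. Integrals over $\bT^d$ are taken with respect to normalized Haar measure. Inner products are linear in the first variable.

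A tuple $a\in M_n^d$ will be called \emph{admissible} if
\[
S(z):=\sum_s z_sa_s\leq 1\qquad\text{for all } z\in\bT^d .
\]
Since $S(-z)=-S(z)$, this is the same as $\|S(z)\|\leq1$ for all $z$. To an admissible tuple we attach the matrix
\[
K:=1-\sum_s a_s^*a_s .
\]

\subsection*{Summary of the results}

Our main result, Theorem \ref{thm:free}, is that the lower bound in \eqref{eq:GPSS} is exact from three variables on:
\[
c^{(d)}_{f,0}=2\sqrt{1-\frac1d}\qquad(d\geq3).
\]
For two variables the same argument gives $c^{(2)}_{f,0}\leq\sqrt{32/15}\approx1.4606$ (Theorem \ref{thm:pair}).

In Section \ref{sec:all} we compare the dilation constant of a unitary tuple with that of the tuple of its squares. This leads to the bound
\[
C_d\leq\frac{\sqrt{8d+1}-1}{2}
\]
of Theorem \ref{thm:quad}, which improves all three estimates in \eqref{eq:Thompson}. The bound is an equality for $d=1$, but it is not sharp for large $d$. Indeed, in Section \ref{sec:large} we prove that
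\[
C_d\leq\sqrt{2d}-\kappa\, d^{1/6}
\]
for an absolute constant $\kappa>0$ (Theorem \ref{thm:large}).

All the proofs start from the inequality $S(z)^2\leq1$. The upper bound in \eqref{eq:GPSS} was obtained by integrating this inequality over the torus and applying Lehner's norm formula \cite{Leh99}. The gain here comes from keeping the nonconstant Fourier coefficients of $S(z)^2$, which are collected in Section \ref{sec:ineq}.

Problem \ref{prob} is not completely solved. We do not prove that $c^{(2)}_{f,0}=\sqrt2$, we do not determine $C_d$ for any $d\geq2$, and we do not decide whether $C_d/\sqrt{2d}\to1$.

\section{Dilation constants and matrix inequalities}\label{sec:ineq}

The first lemma is a standard duality; compare \cite{DDSS17} and the proof of \cite[Theorem 3.10]{GPSS21}.

\begin{lemma}\label{lem:dual}
For a $d$-tuple $U$ of unitaries and $c>0$, the following are equivalent.
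\begin{enumerate}
\item $U\prec cu_0$.
\item If $B\in M_n$ and $b\in M_n^d$ satisfy $\sum_s z_sb_s\leq B$ for all $z\in\bT^d$, then $\sum_s b_s\otimes U_s\leq cB\otimes1$.
\item $\sum_s a_s\otimes U_s\leq c$ for every admissible tuple $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorems of Arveson and Stinespring, (1) holds exactly when the unital linear map $z_s\mapsto c^{-1}U_s$ is completely positive on the operator system $\operatorname{span}\{1,z_s:s\in\Sigma\}\subseteq C(\bT^d)$. The selfadjoint matrices over this system are the functions $B-\sum_s z_sb_s$, so complete positivity is statement (2). Statement (3) is the case $B=1$.

Now assume (3), and let $B$ and $b$ be as in (2). Integration shows that $B\geq0$. For $\delta>0$, the matrices $(B+\delta)^{-1/2}b_i(B+\delta)^{-1/2}$ form an admissible tuple. Apply (3) to this tuple and let $\delta\to0$.
\end{proof}

Consequently, $c(U,u_0)$ is the supremum of $\ip{(\sum_s a_s\otimes U_s)\xi}{\xi}$ over admissible tuples $a$ and unit vectors $\xi$. We also have $1\leq c(U,u_0)\leq 2d$, since $\|U_i\|=1$ and admissible tuples consist of contractions.

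\begin{lemma}\label{lem:adm}
Let $a\in M_n^d$ be admissible. Then $0\leq K\leq1$, and the following hold.
\begin{enumerate}
\item $\sum_s z_sa_s^2\leq K$ for all $z\in\bT^d$.
\item For all vectors $\eta$ and $\eta_s$ $(s\in\Sigma)$ in $\bC^n$,
\[
2\re\sum_s\ip{a_s^2\eta}{\eta_s}\leq\ip{K\eta}{\eta}+\sum_s\ip{K\eta_s}{\eta_s}.
\]
\item With $J_{s,t}=a_sa_t+a_ta_s$, we have $\sum_{t\neq s^{\pm1}}J_{s,t}^*J_{s,t}\leq2K$, where the sum is over ordered pairs $(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:square}
0\leq1-S(z)^2=K-\sum_s z_s^2a_s^2-\sum_{\{s,t\}}z_sz_tJ_{s,t},
\end{equation}
where the last sum is over unordered pairs with $t\neq s^{\pm1}$. The characters of $\bT^d$ on the right are pairwise distinct. Integration gives $K\geq0$, and $K\leq1$ is clear.

Averaging \eqref{eq:square} over the points $(\pm z_1,\ldots,\pm z_d)$ removes the last sum. Every point of $\bT^d$ has the form $(z_1^2,\ldots,z_d^2)$, so (1) follows.

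For (2), evaluate both sides of (1) at the vector $\eta+\sum_s z_s\eta_s$ and integrate. The functions $1$ and $z_s$ are orthonormal, and any product of three of the $z_s$ has integral zero. The terms that remain are those in (2).

Finally, $0\leq1-S(z)^2\leq1$ implies $\int(1-S(z)^2)^2\,dz\leq\int(1-S(z)^2)\,dz=K$. Now (3) follows from \eqref{eq:square} and Parseval's identity.
\end{proof}

\section{Commuting dilations of the free Haar unitaries}\label{sec:free}

We realize $u_f$ in the left regular representation $\lambda$ of $\bF_d$. Throughout this section $d\geq2$, the tuple $a\in M_n^d$ is admissible, and $\xi\colon\bF_d\to\bC^n$ is finitely supported. Put
\[
T=\sum_s a_s\otimes\lambda(s),\qquad y_s(w)=a_s\xi(s^{-1}w).
\]
Then $(T\xi)(w)=\sum_s y_s(w)$, and
\begin{equation}\label{eq:mass}
\sum_w\sum_s\|y_s(w)\|^2=\|\xi\|^2-\sum_w\ip{K\xi(w)}{\xi(w)} .
\end{equation}

Consider the tree with vertex set $\bF_d$ and edges $\{w,sw\}$, and fix one of its ends. Each vertex $w$ has exactly one neighbor in the direction of that end. We call this neighbor the \emph{parent} of $w$ and write it as $\sigma(w)^{-1}w$, with $\sigma(w)\in\Sigma$. The \emph{children} of $w$ are the vertices $sw$ with $s\neq\sigma(w)^{-1}$, and for these $\sigma(sw)=s$.

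Let $I(w)$ be the set of the $d-1$ indices $i$ with $g_i\neq\sigma(w)^{\pm1}$. We group the terms of $(T\xi)(w)$ as follows:
\[
p(w)=y_{\sigma(w)}(w),\qquad q(w)=y_{\sigma(w)^{-1}}(w),\qquad h_i(w)=y_{g_i}(w)+y_{g_i^{-1}}(w)\quad(i\in I(w)).
\]
Thus $p(w)$ comes from the parent of $w$, the vector $q(w)$ comes from the child opposite the parent, and each $h_i(w)$ comes from a pair of opposite children.

Orienting a tree and applying a weighted Cauchy--Schwarz inequality is the classical way to bound its adjacency operator. Used with \eqref{eq:mass} alone, it recovers the upper bound in \eqref{eq:GPSS}. The next lemma is the additional ingredient: it controls the sums $h_i(w)$ themselves, at no extra cost.

\begin{lemma}\label{lem:key}
For $0\leq\gamma\leq\frac12$,
\[
\sum_w\Bigl(\|p(w)+\gamma q(w)\|^2+(1-\gamma^2)\|q(w)\|^2+\sum_{i\in I(w)}\|h_i(w)\|^2\Bigr)\leq\|\xi\|^2 .
\]
\end{lemma}

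\begin{proof}
For a vertex $x$, let $x^\dagger=\sigma(x)^{-2}x$. This is the neighbor of the parent of $x$ that lies opposite $x$. Put $\omega(x)=2\gamma$ if $x^\dagger$ is the grandparent of $x$, and $\omega(x)=1$ otherwise. In both cases $0\leq\omega(x)\leq1$.

Fix a vertex $v$. The vertices $x$ with $x^\dagger=v$ are those of the form $s^2v$ with $\sigma(s^2v)=s$. Apply Lemma \ref{lem:adm}(2) with $\eta=\xi(v)$ and
\[
\eta_s=\begin{cases}\omega(s^2v)\,\xi(s^2v)&\text{if }\sigma(s^2v)=s,\\ 0&\text{otherwise.}\end{cases}
\]
Now sum over $v$. Each vertex $x$ contributes once as $\eta$ and once as some $\eta_s$. Since $K\geq0$, we get
\begin{equation}\label{eq:stars}
\begin{split}
\sum_x\omega(x)\re\ip{a_{\sigma(x)}^2\xi(x^\dagger)}{\xi(x)}
&\leq\sum_x\frac{1+\omega(x)^2}{2}\ip{K\xi(x)}{\xi(x)}\\
&\leq\sum_x\ip{K\xi(x)}{\xi(x)} .
\end{split}
\end{equation}

We group the left side according to the parent $w$ of $x$. If $x=sw$ is a child of $w$, then $x^\dagger=s^{-1}w$, and
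\[
\ip{a_s^2\xi(x^\dagger)}{\xi(x)}=\ip{a_s\xi(s^{-1}w)}{a_s^*\xi(sw)}=\ip{y_s(w)}{y_{s^{-1}}(w)} .
\]
The child with $s=\sigma(w)$ has weight $2\gamma$, so it contributes $2\gamma\re\ip{p(w)}{q(w)}$. For $i\in I(w)$, both $g_iw$ and $g_i^{-1}w$ are children of weight $1$. Together they contribute $2\re\ip{y_{g_i}(w)}{y_{g_i^{-1}}(w)}$. Adding \eqref{eq:mass} to \eqref{eq:stars} therefore gives
\[
\sum_w\Bigl(\|p(w)\|^2+2\gamma\re\ip{p(w)}{q(w)}+\|q(w)\|^2+\sum_{i\in I(w)}\|h_i(w)\|^2\Bigr)\leq\|\xi\|^2,
\]
which is the assertion.
\end{proof}

\begin{proposition}\label{prop:param}
For $d\geq2$, $0\leq\gamma\leq\frac12$ and every real $\theta$, we have $c^{(d)}_{f,0}\leq2\sqrt L$, where
\[
L=(1-\theta)^2+\frac{(\theta-\gamma(1-\theta))^2}{1-\gamma^2}+(d-1)\theta^2 .
\]
\end{proposition}

\begin{proof}
To the edge $\{w,sw\}$ assign the number
\[
\re\ip{a_s\xi(w)}{\xi(sw)}=\re\ip{a_{s^{-1}}\xi(sw)}{\xi(w)} .
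\]
The sum of these numbers over all edges is $\frac12\ip{T\xi}{\xi}$. We may count each edge at its child or at its parent, so
\[
\tfrac12\ip{T\xi}{\xi}=\sum_w\re\ip{p(w)}{\xi(w)}=\sum_w\re\Bigl\langle q(w)+\sum_{i\in I(w)}h_i(w),\xi(w)\Bigr\rangle .
\]
Combining the two expressions with weights $1-\theta$ and $\theta$ gives $\ip{T\xi}{\xi}=2\re\ip{\zeta}{\xi}$, where
\[
\zeta(w)=(1-\theta)\bigl(p(w)+\gamma q(w)\bigr)+\bigl(\theta-\gamma(1-\theta)\bigr)q(w)+\theta\sum_{i\in I(w)}h_i(w).
\]
By the Cauchy--Schwarz inequality, $\|\zeta(w)\|^2$ is at most $L$ times the $w$th summand in Lemma \ref{lem:key}. Hence $\|\zeta\|^2\leq L\|\xi\|^2$, and $\ip{T\xi}{\xi}\leq2\sqrt L\,\|\xi\|^2$. Finitely supported vectors are dense, so $T\leq2\sqrt L$. As $a$ was an arbitrary admissible tuple, Lemma \ref{lem:dual} applies.
\end{proof}

\begin{theorem}\label{thm:free}
For every $d\geq3$,
\[
c^{(d)}_{f,0}=2\sqrt{1-\frac1d}\,.
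\]
\end{theorem}

\begin{proof}
The lower bound is the first inequality in \eqref{eq:GPSS}, which is \cite[Theorem 3.9]{GPSS21}. For the upper bound, take $\theta=\frac1d$ and $\gamma=\frac1{d-1}$ in Proposition \ref{prop:param}. We have $\gamma\leq\frac12$ because $d\geq3$. The middle term of $L$ vanishes, and
\[
L=\frac{(d-1)^2}{d^2}+\frac{d-1}{d^2}=1-\frac1d .\qedhere
\]
\end{proof}

When $d=2$, this choice of parameters would require $\gamma=1$, which Lemma \ref{lem:key} does not allow. We still come within $3.3\%$ of the expected value.

\begin{theorem}\label{thm:pair}
$\sqrt2\leq c^{(2)}_{f,0}\leq\sqrt{32/15}<1.4606$.
\end{theorem}

\begin{proof}
The lower bound is in \eqref{eq:GPSS}. With $\theta=\frac25$ and $\gamma=\frac12$, Proposition \ref{prop:param} applies with $L=\frac9{25}+\frac1{75}+\frac4{25}=\frac8{15}$.
\end{proof}

\begin{remark}
In both theorems, the upper bound is achieved by commuting unitaries $v_i$ with $v_i^8=1$. To see this, replace $\bT$ by the group of eighth roots of unity in the definition of admissibility and in Lemma \ref{lem:dual}. Then Lemma \ref{lem:adm}(1) holds when the $z_i$ are fourth roots of unity. The orthogonality relations used for Lemma \ref{lem:adm}(2) remain valid for fourth roots of unity. That inequality and $K\geq0$ are all that this section uses about $a$.
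\end{remark}

\section{Universal unitaries: a bound for every $d$}\label{sec:all}

Lemma \ref{lem:adm}(1) has the form of the hypothesis in Lemma \ref{lem:dual}(2). We can therefore substitute into it any commuting dilation of the squares $U^2:=(U_1^2,\ldots,U_d^2)$.

\begin{proposition}\label{prop:squares}
Every $d$-tuple $U$ of unitaries satisfies
\[
c(U,u_0)^2\Bigl(1+\frac1{c(U^2,u_0)}\Bigr)\leq2d .
\]
\end{proposition}

\begin{proof}
Let $a$ be admissible, and put $\rho=1/c(U^2,u_0)\in(0,1]$. By Lemma \ref{lem:adm}(1) and Lemma \ref{lem:dual}(2),
\[
\rho\sum_s a_s^2\otimes U_s^2\leq K\otimes1 .
\]
Write $Y_i=a_i\otimes U_i$. Because the $U_i$ are unitary,
\[
\sum_s Y_s^*Y_s=(1-K)\otimes1,\qquad
\sum_{i=1}^d(Y_i+Y_i^*)^2=(1-K)\otimes1+\sum_s a_s^2\otimes U_s^2 .
\]
It follows that
\begin{equation}\label{eq:mix}
(1-\rho)\sum_s Y_s^*Y_s+\rho\sum_{i=1}^d(Y_i+Y_i^*)^2\leq1 .
\end{equation}
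Let $\xi$ be a unit vector and put $\tau=\sum_s\ip{Y_s\xi}{\xi}$. The Cauchy--Schwarz inequality gives
\[
\tau^2\leq2d\sum_s\|Y_s\xi\|^2\qquad\text{and}\qquad\tau^2\leq d\sum_{i=1}^d\|(Y_i+Y_i^*)\xi\|^2 .
\]
By \eqref{eq:mix}, $(1-\rho)\frac{\tau^2}{2d}+\rho\frac{\tau^2}{d}\leq1$, that is, $\tau^2(1+\rho)\leq2d$. Now take the supremum over $a$ and $\xi$.
\end{proof}

\begin{theorem}\label{thm:quad}
For every $d\geq1$ we have $C_d(C_d+1)\leq2d$, that is,
\[
C_d\leq\frac{\sqrt{8d+1}-1}{2}.
\]
In particular, $C_2\leq\frac{\sqrt{17}-1}{2}<1.5616$ and $C_3\leq2$, and $C_d\leq\sqrt{2d-\sqrt{2d}+O(1)}$ as $d\to\infty$.
\end{theorem}

\begin{proof}
In Proposition \ref{prop:squares}, bound $c(U^2,u_0)$ by $C_d$ and take the supremum over $U$. This gives $C_d^2(1+1/C_d)\leq2d$.
\end{proof}

\section{Universal unitaries: many variables}\label{sec:large}

The estimate $c(U^2,u_0)\leq C_d$ is wasteful when $d$ is large. If $c(U,u_0)$ is close to $\sqrt{2d}$, then the $U_i$ nearly anticommute on a suitable vector. Their squares then nearly commute, and so they are much easier to dilate. We now make this quantitative.

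Fix a $d$-tuple $U$ of unitaries on $\cH$, an admissible $a\in M_n^d$, and a unit vector $\xi\in\bC^n\otimes\cH$. We regard $M_n$ and $B(\cH)$ as commuting algebras on $\bC^n\otimes\cH$. Define $\eps$, $b_s$ and $r_s$ by
\[
\sum_s\ip{a_sU_s\xi}{\xi}=(1-\eps)\sqrt{2d},\qquad b_s=\sqrt{2d}\,a_s,\qquad r_s=b_sU_s\xi-\xi .
\]
Then $\av_s b_s^*b_s=1-K\leq1$ and $b_s\xi=U_s^*(\xi+r_s)$. Expanding $\|r_s\|^2$ gives
\begin{equation}\label{eq:defect}
\av_s\|r_s\|^2+\ip{K\xi}{\xi}=2\eps .
\end{equation}
In particular $\eps\geq0$, and both terms on the left are at most $2\eps$.

Choose polar decompositions $b_i=W_i|b_i|$ with $W_i\in M_n$ unitary, and put
\[
G_s=W_sU_s,\qquad\delta_s=\|G_s\xi-\xi\|,\qquad\cD(\eta)=\av_t\|G_t\eta-\eta\|^2 .
\]
Note that $G_{s^{-1}}=G_s^*$ and $\delta_{s^{-1}}=\delta_s$. For $X\in B(\cH)$, the unitary $W_s$ commutes with $X$, and hence
\begin{equation}\label{eq:shift}
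G_s^*XG_s=U_s^*XU_s,\qquad\|XU_s\xi\|=\|XG_s\xi\|\leq\|X\xi\|+\|X\|\delta_s .
\end{equation}

\begin{lemma}\label{lem:almost}
$\cD(\xi)\leq8\eps$ and $\av_s\cD(U_s^2\xi)\leq625\,\eps$.
\end{lemma}

\begin{proof}
Let $s=g_i$. We have $|b_i|\xi=G_s^*(\xi+r_s)$ and $|b_i|G_s^*\xi=\xi+r_{s^{-1}}$. Therefore
\[
(1+|b_i|)(\xi-G_s^*\xi)=G_s^*r_s-r_{s^{-1}} .
\]
Since $1+|b_i|\geq1$, this gives $\delta_s\leq\|r_s\|+\|r_{s^{-1}}\|$. By \eqref{eq:defect}, $\cD(\xi)=\av_s\delta_s^2\leq8\eps$.

Next, let $A_{s,t}=U_sU_t+U_tU_s$ if $t\neq s^{\pm1}$, and $A_{s,t}=0$ otherwise. From
\[
b_sb_t\xi=U_t^*U_s^*(\xi+r_s)+U_t^*b_sr_t
\]
we obtain, for $t\neq s^{\pm1}$,
\[
\|A_{s^{-1},t^{-1}}\xi\|\leq2d\,\|J_{s,t}\xi\|+\|r_s\|+\|r_t\|+\|b_sr_t\|+\|b_tr_s\| .
\]
Take the root mean square over all $(s,t)\in\Sigma^2$, with the excluded pairs contributing zero. By Lemma \ref{lem:adm}(3) and \eqref{eq:defect}, the first term on the right gives at most $2\sqrt\eps$. By \eqref{eq:defect} and $\av_s b_s^*b_s\leq1$, each of the other four gives at most $\sqrt{2\eps}$. Thus
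\[
\bigl(\av_s\av_t\|A_{s,t}\xi\|^2\bigr)^{1/2}\leq8\sqrt\eps .
\]

Finally, for all $s$ and $t$,
\[
G_tU_s^2-U_s^2G_t=W_t(U_tU_s^2-U_s^2U_t)=W_t(A_{s,t}U_s-U_sA_{s,t}).
\]
Using \eqref{eq:shift} and $\|A_{s,t}\|\leq2$, we get
\[
\|G_tU_s^2\xi-U_s^2\xi\|\leq2\|A_{s,t}\xi\|+2\delta_s+\delta_t .
\]
The root mean square of the right side is at most $16\sqrt\eps+3\sqrt{8\eps}\leq25\sqrt\eps$.
\end{proof}

Let $1\leq m\leq d$. Split the generators into $m$ blocks, each of size $\lfloor d/m\rfloor$ or $\lceil d/m\rceil$. Let $\Sigma_j$ consist of the generators in the $j$th block and their inverses, and put $N_j=|\Sigma_j|$. Then
\begin{equation}\label{eq:sizes}
d/m\leq N_j\leq4d/m .
\end{equation}
Define unital completely positive maps on $B(\cH)$, and contractions $X_s$, by
\[
\Phi_j(X)=\frac12\Bigl(X+\frac1{N_j}\sum_{t\in\Sigma_j}U_t^{-2}XU_t^2\Bigr),\qquad
X_s=\Phi_1\circ\cdots\circ\Phi_{j-1}(U_s^2)\quad(s\in\Sigma_j).
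\]
The next lemma shows that $X_s$ stays close to $U_s^2$ on $\xi$ as long as $m\eps$ is small. Inequality \eqref{eq:union} in its proof is a form of Sen's noncommutative union bound \cite{Sen12}.

\begin{lemma}\label{lem:survive}
$\av_s\|(X_s-U_s^2)\xi\|\leq12\,(m\eps)^{1/4}$.
\end{lemma}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_m$ be independent random unitaries. With probability $\frac12$ we take $\Gamma_l=1$, and otherwise $\Gamma_l=G_t^2$ with $t$ uniform in $\Sigma_l$. The mean $P_l=\bE\Gamma_l$ satisfies $0\leq P_l\leq1$, because $\Sigma_l$ is closed under inversion. For every vector $\eta$,
\[
\ip{(1-P_l)\eta}{\eta}=\frac1{4N_l}\sum_{t\in\Sigma_l}\|G_t^2\eta-\eta\|^2\leq\frac md\sum_{t\in\Sigma_l}\|G_t\eta-\eta\|^2 .
\]
If $0\leq P\leq1$, then the row $\bigl((1-P)^{1/2},P^{1/2}\bigr)$ is a contraction. Writing $\eta-P\zeta=(1-P)\eta+P(\eta-\zeta)$, we see that
\[
\|\eta-P\zeta\|^2\leq\ip{(1-P)\eta}{\eta}+\|\eta-\zeta\|^2 .
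\]
By induction, for every $j$,
\begin{equation}\label{eq:union}
\|\eta-P_{j-1}\cdots P_1\eta\|^2\leq\sum_{l<j}\ip{(1-P_l)\eta}{\eta}\leq2m\,\cD(\eta).
\end{equation}

Fix $s\in\Sigma_j$ and put $\Gamma=\Gamma_{j-1}\cdots\Gamma_1$. For a unit vector $\eta$, independence and \eqref{eq:union} give
\[
\bE\|\Gamma\eta-\eta\|^2=2\re\ip{\eta-P_{j-1}\cdots P_1\eta}{\eta}\leq2\bigl(2m\,\cD(\eta)\bigr)^{1/2}.
\]
By \eqref{eq:shift}, $X_s=\bE\,\Gamma^*U_s^2\Gamma$. Hence
\begin{align*}
\|(X_s-U_s^2)\xi\|&\leq\bE\|\Gamma\xi-\xi\|+\bE\|\Gamma U_s^2\xi-U_s^2\xi\|\\
&\leq\sqrt2\,\bigl(2m\,\cD(\xi)\bigr)^{1/4}+\sqrt2\,\bigl(2m\,\cD(U_s^2\xi)\bigr)^{1/4}.
\end{align*}
Now average over $s$, using Jensen's inequality and Lemma \ref{lem:almost}. The resulting constant is $\sqrt2\,(16^{1/4}+1250^{1/4})<12$.
\end{proof}

We make no attempt to optimize the constant in the following theorem.

\begin{theorem}\label{thm:large}
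With $\kappa=10^{-8}$, we have for all $d\geq1$
\[
C_d\leq\sqrt{2d}-\kappa\,d^{1/6}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual}, it is enough to prove that $\eps\geq\kappa d^{-1/3}$ for every choice of $U$, $a$ and $\xi$. We first show that
\begin{equation}\label{eq:claim}
\eps\geq\tfrac18\sqrt{m/d}\qquad\text{whenever } 1\leq m\leq d\text{ and } m\eps\leq\kappa .
\end{equation}

Given such an $m$, define selfadjoint operators on $\cH$ by
\[
M_j(z)=\frac1{\sqrt2}\Bigl(1+N_j^{-1/2}\sum_{t\in\Sigma_j}\overline{z_t}\,U_t^2\Bigr).
\]
The function $M_j$ depends only on the variables in the $j$th block. For $X\in B(\cH)$ and $s\in\Sigma_j$,
\[
\int M_j(z)XM_j(z)\,dz=\Phi_j(X),\qquad\int z_sM_j(z)^2\,dz=N_j^{-1/2}U_s^2 .
\]
Evaluate both sides of Lemma \ref{lem:adm}(1) at the vector $M_m(z)\cdots M_1(z)\xi$. Then integrate one block at a time, starting with the $m$th. The $M_j(z)$ commute with $K$ and with the $a_s$, so the result is
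\begin{equation}\label{eq:test}
\ip{K\xi}{\xi}\geq\av_s N_{j(s)}^{-1/2}\re\ip{b_s^2X_s\xi}{\xi},
\end{equation}
where $j(s)$ is the index with $s\in\Sigma_{j(s)}$.

To estimate the right side, note that
\[
\ip{b_s^2X_s\xi}{\xi}=\ip{X_sb_s\xi}{b_{s^{-1}}\xi}=\ip{U_s^*X_sU_s^*(\xi+r_s)}{\xi+r_{s^{-1}}} .
\]
By \eqref{eq:shift},
\[
\|U_s^*X_sU_s^*\xi-\xi\|=\|(X_s-U_s^2)U_s^*\xi\|\leq\|(X_s-U_s^2)\xi\|+2\delta_s .
\]
Since $X_s$ is a contraction, it follows that $\re\ip{b_s^2X_s\xi}{\xi}\geq1-e_s$, where
\[
e_s=\|(X_s-U_s^2)\xi\|+2\delta_s+\|r_s\|+\|r_{s^{-1}}\|+\|r_s\|\|r_{s^{-1}}\| .
\]
Lemmas \ref{lem:almost} and \ref{lem:survive}, together with \eqref{eq:defect} and $\eps\leq m\eps\leq\kappa$, give
\[
\av_s e_s\leq12(m\eps)^{1/4}+2\sqrt{8\eps}+2\sqrt{2\eps}+2\eps\leq25(m\eps)^{1/4}\leq\tfrac14 .
\]
By \eqref{eq:sizes}, each weight $N_j^{-1/2}$ lies between $\frac12\sqrt{m/d}$ and $\sqrt{m/d}$. So \eqref{eq:defect} and \eqref{eq:test} yield
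\[
2\eps\geq\ip{K\xi}{\xi}\geq\sqrt{m/d}\,\bigl(\tfrac12-\av_s e_s\bigr)\geq\tfrac14\sqrt{m/d}\,,
\]
which proves \eqref{eq:claim}.

It remains to choose $m$. If $\eps>\kappa$, there is nothing to prove. If $\eps\leq\kappa/d$, then \eqref{eq:claim} with $m=d$ gives $\eps\geq\frac18$, a contradiction. In the remaining case, take $m=\lfloor\kappa/\eps\rfloor$. Then $1\leq m\leq d$ and $m\geq\kappa/(2\eps)$, so \eqref{eq:claim} gives $\eps^3\geq\kappa/(128d)\geq\kappa^3/d$.
\end{proof}

\end{document}
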